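\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bone}{\boldsymbol{1}}
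\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\pr}{\operatorname{\mathsf{P}}}
\newcommand{\expec}{\operatorname{\mathsf{E}}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HR}{H\"usler--Reiss}

\title{The extreme directions of graphical models\\ for multivariate extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two kinds of sparsity make the joint tail of many risk variables manageable. Only certain groups of variables, the extreme directions, may be large together, and the limiting multivariate generalized Pareto distribution may satisfy the conditional independence relations of a graph. So far, the two have been combined systematically on decomposable graphs only.

We determine, for every finite graph, all collections of extreme directions that an extremal graphical model can have. For densities that are positive on the faces they charge, three conditions are necessary and sufficient: connectivity, closure under an exchange operation, and solvability of a linear system that stems from homogeneity. The conditions can be checked in polynomial time, and when they hold, a mixture \HR{} model realizes the collection. Without any assumption on densities, the criterion is a combinatorial one, and max-linear models realize everything that is possible.

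Cycles turn out to be a severe constraint. If the extreme directions of a positive density are the connected regions of a network, then the sparsest possible graph joins all pairs of nodes on a common chordless cycle. It equals the network if and only if the latter is decomposable, and for a square grid it is the complete graph.
\end{abstract}

\section{Introduction}

Multivariate extreme-value theory serves to estimate the probability that several risk variables exceed levels that have rarely or never been observed. In the peaks-over-thresholds approach, the excesses of a $d$-variate random vector are described by a multivariate generalized Pareto (mgp) distribution \citep{RT}. Extreme observations are few, so that structural assumptions become indispensable when $d$ is large. Two such assumptions dominate the literature \citep{EI}.

The first one concerns the support. A set $J\subseteq\{1,\ldots,d\}$ is an \emph{extreme direction} if the variables in $J$ can be large while all others are of smaller order. Methods for learning these sets from data are proposed in \citep{Goix,Simpson,MW}. \citet{MKS} show that every collection $\cR$ of non-empty sets covering $\{1,\ldots,d\}$ is the collection of extreme directions of a mixture model. The second assumption is conditional independence along a graph $G$. It was introduced by \citet{EH} for the single direction $\{1,\ldots,d\}$ and extended to general exponent measures by \citet{EIS}. The combination of the two is put forward as a research problem at the end of \citep{MKS}.

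The assumptions cannot be imposed independently of each other. This leads to the question that we answer in this paper: \emph{given $G$ and $\cR$, is there an extremal graphical model on $G$ whose extreme directions are exactly the members of $\cR$?} It is known that every extreme direction must be connected in $G$ \citep{EIS}. For decomposable graphs, \citet{EIS} prove a factorization theorem. \citet{MES} use it to build models from clique densities that are positive on the faces they charge, and they identify the extreme directions of these models. Lattices, power grids and most other spatial networks are not decomposable, however. For such graphs there is no formula in terms of cliques and separators, and to our knowledge no characterization has been available.

We give two characterizations, both valid for all finite graphs. Theorem~\ref{thm:positive} treats the positive densities considered in \citep{MES}. Besides connectivity, it requires that $\cR$ be closed under exchanges across separators and that a linear system be solvable. Every collection with these properties is carried by a mixture \HR{} graphical model, and we describe all such models. Theorem~\ref{thm:general} treats arbitrary exponent measures. The two answers are far apart. On every graph, there is a graphical model in which all connected sets are extreme directions, but it can have a positive density only if the graph is decomposable. Triangulating the graph does not resolve this: Theorem~\ref{thm:network} identifies the edges that have to be added, and on a square grid these are all missing edges.

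Some of our tools have precedents in the theory of Markov random fields with forbidden configurations \citep{Moussouris,GMS}. Closure under exchanges adapts the notion of a topological Markov field \citep{CHMMP}, and our additive functions are akin to the Markov cocycles of \citet{CM}. For probability distributions on a finite state space, closure is the only constraint on the support, since the uniform distribution on a closed set is Markov. The linear system and the second characterization are specific to homogeneous measures. The latter builds on the independence of increments across cut nodes, which is familiar from tail trees and block graphs \citep{Segers,AS}.

Section~\ref{sec:background} fixes the setting. The two characterizations are stated in Section~\ref{sec:main} and applied to extremes that spread over a network in Section~\ref{sec:network}. Section~\ref{sec:conclusion} concludes. The appendices contain the proofs.

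\section{Background}
\label{sec:background}

\paragraph{Notation.}
Put $D=\{1,\ldots,d\}$. A \emph{family} is a collection of non-empty subsets of $D$ with union $D$. For $\by\in[-\infty,\infty)^d$, let $\supp(\by)=\{j:y_j>-\infty\}$ and $\by_J=(y_j)_{j\in J}$. The face $\mathbb{A}_J=\{\by:\supp(\by)=J\}$ is identified with $\reals^J$. We write $\be_j$ for the $j$-th unit vector, $\bone_J=\sum_{j\in J}\be_j$, $\bone$ for a vector of ones, and $\ind$ for an indicator.

Throughout, $G$ is an undirected graph with node set $D$. The set $\cl(j)$ consists of $j$ and its neighbors, and $G[J]$ is the subgraph induced by $J$. A set $J$ is connected or complete if $G[J]$ is. A \emph{hole} is an induced cycle with at least four nodes. A graph is \emph{decomposable} if it has no holes.

\subsection{Exponent measures and extreme directions}

We work on the Gumbel scale. An \emph{exponent measure} is a Borel measure $\nu$ on the union of the faces $\mathbb{A}_J$, $J\ne\emptyset$, such that
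\begin{equation}
\label{eq:hom}
\nu(\,\cdot+t\bone)=\ee^{-t}\,\nu(\,\cdot\,),\qquad 0<\nu(y_j>0)<\infty,\qquad t\in\reals,\ j\in D.
\end{equation}
The associated mgp distribution is the normalized restriction of $\nu$ to $\{\max(\by)>0\}$. The usual standardization $\nu(y_j>0)=1$ is obtained by adding a constant to each coordinate. This affects none of the properties studied below, so we do not impose it.

Let $\nu_J$ be the restriction of $\nu$ to $\mathbb{A}_J$. The extreme directions of $\nu$ form the family $\cR(\nu)=\{J:\nu_J\ne0\}$. We call $\nu$ \emph{positive} if, for every $J\in\cR(\nu)$, the measure $\nu_J$ has a Lebesgue density $\lambda_J$ on $\reals^J$ that is positive almost everywhere. We call $\nu$ \emph{max-linear} if it is concentrated on finitely many lines $\by+\reals\bone$.

The mixture logistic and mixture \HR{} models of \citep{MKS} are positive. In the \emph{mixture \HR{} model}, taken here with one factor per direction,
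\begin{equation}
\label{eq:HRgen}
\nu_J=\int_\reals \ee^{-t}\pr[\bU+\ln\ba+t\bone\in\cdot\,]\,\diff t,\qquad J\in\cR(\nu).
\end{equation}
The coefficients $\ba\in(0,\infty)^J$ and the Gaussian vector $\bU$ depend on $J$. The latter satisfies $\expec[\ee^{U_j}]=1$, and its increments $(U_j-U_k)_{j\ne k}$ are non-degenerate. The following reformulation is essentially due to \citet{HD}; see also \citep{HES}.

\begin{lemma}
\label{lem:HR}
A measure $\nu_J$ is of the form \eqref{eq:HRgen} if and only if it has a density
\begin{equation}
\label{eq:HR}
\lambda_J(\by)=\exp\Bigl\{-c(J)-\sum_{j\in J}w_j(J)\,y_j-\frac12\sum_{\{i,j\}\subseteq J}q_{ij}(J)\,(y_i-y_j)^2\Bigr\},
\end{equation}
where $\sum_{j\in J}w_j(J)=1$ and the quadratic form is positive on non-constant vectors.
\end{lemma}

We put $w_j(J)=0$ if $j\notin J$, and $q_{ij}(J)=q_{ji}(J)=0$ if $\{i,j\}\not\subseteq J$.

\subsection{Extremal graphical models}

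Let $(A,S,B)$ be a partition of $D$, with empty parts allowed. Following \citet{EIS}, write $A\perp B\mid S$ if $\by_A$ and $\by_B$ are conditionally independent given $\by_S$ under the normalized restriction of $\nu$ to every Borel product set $\prod_j\Pi_j$ of positive mass in which some $\Pi_j$ is bounded away from $-\infty$. The next lemma is the homogeneous case of their characterization by kernels.

\begin{lemma}
\label{lem:CI}
We have $A\perp B\mid S$ if and only if the following two conditions hold.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item No extreme direction is disjoint from $S$ and meets both $A$ and $B$.
\item For every non-empty $T\subseteq S$, the restriction $\nu^T$ of $\nu$ to $\{\supp(\by)\cap S=T\}$ is of the form $m(\diff\by_T)\,\alpha(\by_T,\diff\by_A)\,\beta(\by_T,\diff\by_B)$, with probability kernels $\alpha$ and $\beta$.
\end{enumerate}
\end{lemma}

Suppose that every $\nu_J$ has a Lebesgue density $\lambda_J$, with $\lambda_J=0$ for $J\notin\cR(\nu)$. By the classical factorization criterion \citep[Section~3.1]{Lauritzen}, (M2) then says that for each $T$ there are non-negative functions $f_{A'}$ and $g_{B'}$ such that, almost everywhere,
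\begin{equation}
\label{eq:fact}
\lambda_{A'\cup T\cup B'}(\by)=f_{A'}(\by_{A'\cup T})\,g_{B'}(\by_{T\cup B'}),\qquad A'\subseteq A,\ B'\subseteq B.
\end{equation}

A \emph{separation} of $G$ is a partition $(A,S,B)$ without edges between $A$ and $B$. We say that $\nu$ is \emph{$G$-Markov}, or an extremal graphical model on $G$, if $A\perp B\mid S$ for every separation. This is the global Markov property of \citep{EIS,MES}: every separated triple of sets extends to a separation, and the relation $\perp$ is preserved when $A$ and $B$ are made smaller \citep{EIS}.

\section{Extreme directions of a graphical model}
\label{sec:main}

\subsection{Characterization for positive densities}

Two sets $J$ and $K$ \emph{agree} on a separation $(A,S,B)$ if $J\cap S=K\cap S\ne\emptyset$. Their \emph{exchange} is then the pair
\begin{equation}
\label{eq:exchange}
J'=(J\setminus B)\cup(K\cap B),\qquad K'=(K\setminus B)\cup(J\cap B).
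\end{equation}

\begin{definition}
A family $\cR$ is \emph{closed} if $J',K'\in\cR$ whenever $J,K\in\cR$ agree on a separation. A real function $F$ on a closed family is \emph{additive} if $F(J)+F(K)=F(J')+F(K')$ for all such exchanges. It is \emph{local at $j$} if $F(J)$ depends on $J$ only through $J\cap\cl(j)$.
\end{definition}

\begin{theorem}
\label{thm:positive}
For any graph $G$ and any family $\cR$, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a positive $G$-Markov exponent measure $\nu$ with $\cR(\nu)=\cR$.
\item There is a $G$-Markov mixture \HR{} model $\nu$ with $\cR(\nu)=\cR$.
\item The family $\cR$ has the following three properties.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item Its members are connected.
\item It is closed.
\item There are additive functions $w_1,\ldots,w_d$ on $\cR$ with $w_1+\cdots+w_d=1$ such that each $w_j$ is local at $j$ and vanishes on the sets not containing $j$.
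\end{enumerate}
\end{enumerate}
Given $\bw$ as in \textup{(R3)}, a model as in \textup{(b)} is
\begin{equation}
\label{eq:model}
\lambda_J(\by)=\exp\Bigl\{-\sum_{j\in J}w_j(J)\,y_j-\frac12\sum_{\textup{edges }\{i,j\}\subseteq J}(y_i-y_j)^2\Bigr\},\qquad J\in\cR.
\end{equation}
\end{theorem}

No continuity or moment condition is imposed on the densities in (a).

\begin{remark}
The criterion can be checked in time polynomial in $d$ and $r=|\cR|$. Indeed, in \eqref{eq:exchange} we have $J'=J\triangle Q$ and $K'=K\triangle Q$, where $Q=(J\triangle K)\cap B$ is a union of components of $G[J\triangle K]$. Conversely, if $J\cap K\ne\emptyset$, every such union arises by taking $S=D\setminus(J\triangle K)$ and $B=Q$. An exchange preserves $J\cap K$ and $J\triangle K$, so the components can be exchanged one at a time. Hence (R2) amounts to at most $dr^2$ membership tests, and (R3) is a linear system in at most $dr$ unknowns with $O(d^2r^2)$ equations and bounded integer coefficients.
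\end{remark}

Condition (R3) says that the exponent $1$ in \eqref{eq:hom} must be shared among the extreme variables by a rule that each of them can apply from its own neighborhood. It has the following concrete consequence.

\begin{corollary}
\label{cor:groups}
Let $I_1,\ldots,I_m$ be disjoint non-empty groups of variables. If all $2^m-1$ non-empty unions of these groups are extreme directions of a positive $G$-Markov exponent measure, then there is a node $j$ such that $\cl(j)$ meets all $m$ groups.
\end{corollary}

\begin{example}[Three regions on a ring]
\label{ex:hexagon}
Let $G$ be the cycle on $1,\ldots,6$ and let $\cR$ consist of the seven non-empty unions of $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. All members are connected. So is the symmetric difference of two distinct members, whence every exchange returns the pair $\{J,K\}$. Thus (R1) and (R2) hold. Yet each $\cl(j)$ meets only two regions, and no positive $G$-Markov model has these extreme directions.

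The obstruction is due to homogeneity alone. With $w_j(J)=\ind\{j\in J\}$, formula \eqref{eq:model} gives a measure that charges exactly these faces and satisfies (M1) and (M2) for all separations. It belongs to a max-infinitely divisible distribution that is not max-stable.
\end{example}

\subsection{Mixture \HR{} graphical models}

The model \eqref{eq:model} is one member of a class that can be described completely.

\begin{proposition}
\label{prop:HR}
A mixture \HR{} model with extreme directions $\cR$ and densities \eqref{eq:HR} is $G$-Markov if and only if $\cR$ satisfies \textup{(R1)} and \textup{(R2)} and
\begin{enumerate}[label=\textup{(\roman*)}]
\item $q_{ij}=0$ whenever $\{i,j\}$ is not an edge of $G$;
\item the functions $c$, $w_j$ and $q_{ij}$ are additive;
\item the functions $w_j$ and $q_{ij}$ are local at $j$, for all $j$ and all $i\ne j$.
\end{enumerate}
\end{proposition}

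For $\cR=\{D\}$, only (i) constrains the parameters, and we recover the zero pattern of the \HR{} precision matrix \citep{EH,HES}. In general, all three constraints are linear in the natural parameters. For fixed $G$ and $\cR$, the admissible parameters thus form a convex set, on which the mgp log-likelihood is concave.

\subsection{Characterization for arbitrary exponent measures}
\label{sec:general}

Without positivity, two directions may agree on a separation and still be distinguishable from the values taken on $S$. No exchange is forced in that case. By homogeneity, such information can be carried only by differences between coordinates. We keep track of it by means of labels.

A \emph{block} of a connected set $J$ is a maximal subset $b\subseteq J$ with $|b|\ge2$ such that $G[b]$ is connected and has no cut node. A non-empty set $T\subseteq J$ \emph{spans} a block if that block contains an edge of a path in $G[J]$ between two nodes of $T$. The \emph{hull} $H$ of $T$ is the union of $T$ and the blocks it spans. The components of $G[J\setminus H]$ are called \emph{branches}. Since blocks and cut nodes form a tree \citep[Section~3.1]{Diestel}, the hull is connected and each branch $P$ has exactly one neighbor $z(P)$ in $H$. Moreover, the blocks of $J$ are those of $H$ together with those of the sets $P\cup\{z(P)\}$.

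A \emph{labelled set} is a connected set with a label attached to each of its blocks. Two labelled sets $X_1$ and $X_2$ \emph{match} on a separation $(A,S,B)$ if they meet $S$ in the same non-empty set $T$, and $T$ spans the same blocks with the same labels in both. They then have a common hull $H$, and each of their branches is contained in $A$ or in $B$. The exchanged set $J'$ in \eqref{eq:exchange} consists of $H$, the branches of $X_1$ in $A$, and the branches of $X_2$ in $B$. As these branches are pairwise non-adjacent, $J'$ is connected and inherits its blocks and their labels. The same holds for $K'$.

\begin{definition}
A \emph{closed labelling} of a family $\cR$ is a finite collection $\cX$ of labelled sets whose underlying sets are exactly the members of $\cR$ and which contains the exchange of any two of its members that match on a separation. A set may occur in $\cX$ with several labellings.
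\end{definition}

\begin{theorem}
\label{thm:general}
For any graph $G$ and any family $\cR$, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a $G$-Markov exponent measure $\nu$ with $\cR(\nu)=\cR$.
\item There is such a $\nu$ that is max-linear.
\item There is such a $\nu$ for which every $\nu_J$ has an infinitely differentiable density.
\item The family $\cR$ has a closed labelling.
\end{enumerate}
In \textup{(d)}, fewer than $2^{|\cR|}$ labels suffice, so that the question is decidable.
\end{theorem}

A single node spans no blocks. Exchanges with $|T|=1$ are therefore forced in every graphical model. On the other hand, the collection of all connected sets, with one and the same label on every block, is a closed labelling. Hence the connectivity bound of \citep{EIS} is attained on every graph.

\begin{corollary}
\label{cor:all}
For every graph $G$, there are $G$-Markov exponent measures, both max-linear ones and ones with smooth densities, whose extreme directions are all connected sets of $G$.
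\end{corollary}

\section{Extremes that spread over a network}
\label{sec:network}

\subsection{Construction and minimal graph}

We now take the extreme directions as given and ask how sparse the graph can be. The following device produces families that satisfy Theorem~\ref{thm:positive}. It is modelled on the facial sets of discrete exponential families \citep{GMS}, except that the minimum is taken over the non-empty sets only.

\begin{proposition}
\label{prop:energy}
Let $h(J)=\sum_{C\subseteq J}h_C$, where $h_C\in\reals$ and the sum runs over the non-empty complete sets of $G$. Suppose that $h(J)\ge1$ for all non-empty $J$ and that $\cR=\{J:h(J)=1\}$ covers $D$. Then $\cR$ satisfies \textup{(R1)--(R3)}, with
\begin{equation}
\label{eq:wh}
w_j(J)=\sum_{C:\,j\in C\subseteq J}h_C/|C|.
\end{equation}
\end{proposition}

Let $N$ be a second graph on $D$, representing a physical network. An event that starts at one node and may or may not pass along each link can affect any connected set of $N$. Let $N^*$ be obtained from $N$ by joining every two nodes that lie on a common hole of $N$.

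\begin{theorem}
\label{thm:network}
For any graphs $N$ and $G$ on $D$, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a positive $G$-Markov exponent measure whose extreme directions are exactly the connected sets of $N$.
\item There is a positive $G$-Markov exponent measure whose extreme directions are connected in $N$ and include all induced paths of $N$ with at least two nodes.
\item Every edge of $N^*$ is an edge of $G$.
\end{enumerate}
\end{theorem}

The reason for (c) is easy to state. Let $u$ and $v$ be non-adjacent nodes on a hole. Suppose that, apart from $u$ and $v$, exactly the remaining nodes of the hole are extreme. Then at least one of $u$ and $v$ must be extreme too, although neither of them has to be. The models in Corollary~\ref{cor:all} avoid this dependence because the values on the two arcs reveal the route that the event has taken.

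\begin{corollary}
\label{cor:chordal}
For any graph $G$, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The graph $G$ is decomposable.
\item Some positive $G$-Markov exponent measure has all connected sets as extreme directions.
\item Some positive $G$-Markov exponent measure has all edges among its extreme directions.
\end{enumerate}
If these hold, then condition \textup{(R3)} can be omitted from Theorem~\ref{thm:positive}.
\end{corollary}

The implication from (a) to (b) also follows from \citep[Theorem~3.1]{MES}. The converse shows that the restriction to decomposable graphs in that paper cannot simply be lifted.

\subsection{Examples}

\begin{example}[Square grid]
\label{ex:grid}
Let $N$ be the nearest-neighbor grid with at least three rows and three columns. Unit squares are holes, and so are the boundaries of rectangles with both sides of length at least two. Two nodes that differ by at most one in each coordinate lie on a unit square. Two nodes that differ by at least two in some coordinate lie on opposite sides of a rectangle of the second kind. Hence $N^*$ is complete. Now apply Theorem~\ref{thm:network} to the complete graph with one edge $\{i,j\}$ removed. It follows that a positive model whose extreme directions are the connected regions of the grid satisfies $\{i\}\perp\{j\}\mid D\setminus\{i,j\}$ for no pair $i\neq j$.
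\end{example}

\begin{example}[Acyclic propagation]
Suppose instead that events travel along the arcs of a directed acyclic graph. Let $\cR$ consist of the sets $J$ in which some node reaches all others by directed paths within $J$. The number of nodes of $J$ without a parent in $J$ is
\[
h(J)=\sum_{j\in D}\ind\{j\in J\}\prod_{i\text{ parent of }j}\bigl(1-\ind\{i\in J\}\bigr).
\]
For non-empty $J$, we have $h(J)\ge1$, with equality if and only if $J\in\cR$. A node and its parents form a complete set in the moral graph. By Proposition~\ref{prop:energy} and Theorem~\ref{thm:positive}, the moral graph thus carries a mixture \HR{} model with extreme directions $\cR$.

No edge can be spared in a positive model. Arcs are extreme directions, and hence edges by (R1). If two parents $u$ and $v$ of a node $j$ were not adjacent in $G$, then exchanging $\{u,j\}$ and $\{v,j\}$ would produce $\{u,v,j\}\notin\cR$. For the grid with all arcs pointing north or east, the moral graph has degree at most six, in contrast to Example~\ref{ex:grid}.
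\end{example}

\section{Conclusion}
\label{sec:conclusion}

We have characterized the families of extreme directions that are compatible with a given graph, for positive densities and in general. In each case a familiar class suffices: mixture \HR{} models in the first case and max-linear models in the second. For positive densities, a list of extreme directions can be checked efficiently against a proposed graph. On networks with many cycles, a sparse graph requires a restriction on the regions that can be affected, for instance through a fixed direction of propagation.

Our results concern the limit distribution. We have not studied inference for the models of Proposition~\ref{prop:HR} from data in their domain of attraction, where the face of an observation is not seen directly. We also do not know whether the criterion in Theorem~\ref{thm:general} can be checked in polynomial time.

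\appendix

\section{Proofs of Section~\ref{sec:background}}

\begin{proof}[Proof of Lemma~\ref{lem:HR}]
Fix $k\in J$ and write $\by=\boldsymbol{z}+t\bone$ with $z_k=0$. The quadratic forms that are invariant under adding multiples of $\bone$ are exactly the sums $\sum q_{ij}(y_i-y_j)^2$. Hence \eqref{eq:HR} holds if and only if
\begin{equation}
\label{eq:pinned}
\nu_J=\theta\int_\reals\ee^{-t}\pr[\bZ+t\bone\in\cdot\,]\,\diff t,
\end{equation}
where $\theta>0$, $Z_k=0$, and $(Z_j)_{j\ne k}$ is non-degenerate Gaussian with arbitrary mean. From \eqref{eq:pinned} we get \eqref{eq:HRgen} with $U_j=Z_j-\ln\expec[\ee^{Z_j}]$ and $a_j=\theta\expec[\ee^{Z_j}]$. Conversely, substitute $t-U_k-\ln a_k$ for $t$ in \eqref{eq:HRgen}. This gives \eqref{eq:pinned} with $\theta=a_k$ and with $\bZ$ distributed as $(U_j-U_k+\ln(a_j/a_k))_{j\in J}$ under the probability measure $\ee^{U_k}\,\diff\!\pr$. This change of measure only shifts the mean of $\bU$.
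\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:CI}]
Suppose that $A\perp B\mid S$. Applying the definition to the sets $\{y_s>x\}$, with $s\in T$ and $x\downarrow-\infty$, yields (M2). If (M1) fails, there are $a\in A$ and $b\in B$ such that $y_b$ is finite with positive probability under the normalized restriction $P$ of $\nu$ to $\{y_a>0,\ \supp(\by)\cap S=\emptyset\}$. Under $P$, the coordinates $y_a$ and $y_b$ are independent. By \eqref{eq:hom},
\[
P(y_b>x)=P(y_b>x\mid y_a>t)=P(y_b>x-t),\qquad x\in\reals,\ t>0.
\]
Letting first $t$ and then $x$ tend to infinity gives $P(y_b>-\infty)=0$, a contradiction.

Conversely, assume (M1) and (M2) and restrict $\nu$ to a product set in which $\Pi_v$ is bounded away from $-\infty$. If $\by_S$ has a finite coordinate, the conditional law of $(\by_A,\by_B)$ is a product measure restricted to a product set, and hence a product. Otherwise $v\notin S$, say $v\in A$. Then (M1) forces all coordinates in $B$ to equal $-\infty$, and independence is trivial.
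\end{proof}

\section{Proofs of Section~\ref{sec:main}}

Condition (M1) holds for all separations if and only if all extreme directions are connected. We use this without further mention.

For positive $\nu$ and $J\in\cR(\nu)$, regard $\varphi_J(\by)=-\ln\lambda_J(\by_J)$ as a function on $\reals^d$. It is finite almost everywhere. Put $\nabla_j\varphi(\by)=\varphi(\by+\be_j)-\varphi(\by)$.

\begin{lemma}
\label{lem:phi}
If $\nu$ is positive and $G$-Markov, then $\cR(\nu)$ satisfies \textup{(R1)} and \textup{(R2)}. Moreover, for almost every $\by\in\reals^d$, we have that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nabla_i\nabla_j\varphi_J(\by)=0$ for all $J\in\cR(\nu)$ and all non-adjacent $i\ne j$;
\item $J\mapsto\varphi_J(\by)$ is additive;
\item $J\mapsto\nabla_j\varphi_J(\by)$ is local at $j$, for all $j\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J,K\in\cR(\nu)$ agree on a separation. By \eqref{eq:fact}, we have $\lambda_J\lambda_K=\lambda_{J'}\lambda_{K'}$ almost everywhere on $\reals^d$. The left-hand side is positive almost everywhere, so that $J',K'\in\cR(\nu)$. Taking logarithms gives (ii).

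In (i), we may assume that $i,j\in J$. Then $J\ne\{i,j\}$ by connectivity, and \eqref{eq:fact} applies to the separation $(\{i\},D\setminus\{i,j\},\{j\})$. It shows that $\varphi_J$ is the sum of a function free of $y_i$ and a function free of $y_j$.

For (iii), let $J\cap\cl(j)=K\cap\cl(j)$. If this set does not contain $j$, then both differences vanish. If it equals $\{j\}$, then $J=K=\{j\}$ by connectivity. Otherwise, apply \eqref{eq:fact} with $A=\{j\}$ and $S=\cl(j)\setminus\{j\}$. The densities $\lambda_J$ and $\lambda_K$ have the same factor $f_{\{j\}}$, so that $\varphi_J-\varphi_K$ is almost everywhere equal to a function free of $y_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HR}]
Suppose that the model is $G$-Markov. The functions $\varphi_J$ are polynomials, so that the conclusions of Lemma~\ref{lem:phi} hold for all $\by$. We have
\[
\nabla_j\varphi_J(\by)=w_j(J)+\sum_{i\ne j}q_{ij}(J)\bigl(y_j-y_i+\tfrac12\bigr),\qquad \nabla_i\nabla_j\varphi_J(\by)=-q_{ij}(J).
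\]
Comparing coefficients yields (i)--(iii).

Conversely, assume (R1), (R2) and (i)--(iii). Fix a separation $(A,S,B)$ and a non-empty $T\subseteq S$. By (R2), the members of $\cR$ that meet $S$ in $T$ are exactly the sets $A'\cup T\cup B'$ with $(A',B')$ in some product $\mathcal{A}\times\mathcal{B}$. Consider the terms in the exponent of \eqref{eq:HR} for these sets.

A term that contains $y_j$ for some $j\in A$ involves no coordinate in $B$, by (i). Its coefficient depends on $A'$ only, by (iii) and because $\cl(j)\subseteq A\cup S$. The same holds with the roles of $A$ and $B$ reversed. Every other term involves $\by_T$ only. By (ii), its coefficient $F$ satisfies
\[
F(A',B')=F(A',B_0)+F(A_0,B')-F(A_0,B_0)
\]
for any fixed $(A_0,B_0)\in\mathcal{A}\times\mathcal{B}$. Collecting terms, and putting $f_{A'}=0$ for $A'\notin\mathcal{A}$ and $g_{B'}=0$ for $B'\notin\mathcal{B}$, we obtain \eqref{eq:fact}.
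\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Clearly (b) implies (a).

Assume (a). Lemma~\ref{lem:phi} gives (R1) and (R2). By \eqref{eq:hom}, we have $\varphi_J(\by+\bone)=\varphi_J(\by)+1$ for almost every $\by$. Write $\by^{(j)}=\by+\be_1+\cdots+\be_j$ for $j=0,\ldots,d$. Outside a finite union of null sets, we can choose $\by$ such that this identity holds for all $J\in\cR$, all values $\varphi_J(\by^{(j)})$ are finite, and the conclusions of Lemma~\ref{lem:phi} hold at all points $\by^{(j)}$. Put
\[
w_j(J)=\varphi_J(\by^{(j)})-\varphi_J(\by^{(j-1)})=\nabla_j\varphi_J(\by^{(j-1)}).
\]
By the lemma, $w_j$ is additive and local at $j$. It vanishes if $j\notin J$. Finally, the sum over $j$ telescopes to $\varphi_J(\by+\bone)-\varphi_J(\by)=1$. This proves (c).

Assume (c). Since $J$ is connected, the quadratic form in \eqref{eq:model} is positive on non-constant vectors. By Lemma~\ref{lem:HR}, the densities define a mixture \HR{} model with extreme directions $\cR$. For an edge $\{i,j\}$, the coefficient $q_{ij}(J)=\ind\{i,j\in J\}$ is local at $i$ and at $j$. It is additive because an edge cannot meet both sides of a separation. Proposition~\ref{prop:HR} now gives (b).
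\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Take $\bw$ from (R3) and put $\bw(\emptyset)=\boldsymbol{0}$. For $L\subseteq\{1,\ldots,m\}$, write $I_L=\bigcup_{k\in L}I_k$. Suppose that for each $j$ there is a $k$ with $\cl(j)\cap I_k=\emptyset$. Then $w_j(I_L)=w_j(I_{L\cup\{k\}})$ for all $L$, including $L=\emptyset$. It follows that $\sum_L(-1)^{|L|}w_j(I_L)=0$. Summing over $j$ gives $0=\sum_{L\ne\emptyset}(-1)^{|L|}=-1$, a contradiction.
\end{proof}

In the absence of densities, the next lemma replaces the identity $\lambda_J\lambda_K=\lambda_{J'}\lambda_{K'}$.

\begin{lemma}
\label{lem:singular}
Let $A\perp B\mid S$ and let $H\subseteq D$ be such that $T=H\cap S\ne\emptyset$. For $i=1,2$, let $E_i$ be an event determined by $\by_{A\cup T}$ on which $\by_{H\cap A}$ is finite. Likewise, let $F_i$ be an event determined by $\by_{T\cup B}$ on which $\by_{H\cap B}$ is finite. Let $M_{ik}$ be the image under $\by\mapsto\by_H$ of the restriction of $\nu^T$ to $E_i\cap F_k$. If $M_{12}(W)=0$ for a Borel set $W\subseteq\reals^H$, then the restrictions of $M_{11}$ and $M_{22}$ to $W$ are mutually singular.
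\end{lemma}

\begin{proof}
By (M2), we have $M_{ik}=m(\diff\by_T)\,\alpha_i(\by_T,\diff\by_{H\cap A})\,\beta_k(\by_T,\diff\by_{H\cap B})$ for sub-probability kernels $\alpha_i$ and $\beta_k$. Choose jointly measurable densities $f_i$ of $\alpha_i$ with respect to $\alpha_1+\alpha_2$, and $g_k$ of $\beta_k$ with respect to $\beta_1+\beta_2$. Then $M_{ik}$ has density $f_ig_k$ with respect to $M=\sum_{i,k}M_{ik}$. If $M_{12}(W)=0$, then $(f_1g_1)(f_2g_2)=(f_1g_2)(f_2g_1)=0$ holds $M$-almost everywhere on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $[\by_I]$ for the class of $\by_I\in\reals^I$ modulo constant vectors. We use two further consequences of the tree structure of the blocks of a connected set $J$.
\begin{enumerate}[label=(B\arabic*)]
\item The map $[\by_J]\mapsto([\by_b])_b$, where $b$ runs over the blocks of $J$, is a linear bijection. In particular, $\sum_b(|b|-1)=|J|-1$.
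\item For distinct $s,t\in J$, there are distinct nodes $s=v_0,v_1,\ldots,v_n=t$ and distinct blocks $b_1,\ldots,b_n$ with $v_{i-1},v_i\in b_i$. These are exactly the blocks spanned by $\{s,t\}$.
\end{enumerate}
Each of (b) and (c) implies (a). We show that (a) implies (d) and that (d) implies (c) and (b).

\medskip\noindent
\emph{From \textup{(a)} to \textup{(d)}, Step 1: independence of the blocks.}
For $j\in J\in\cR$, let $\rho_J^j$ be the law of $[\by_J]$ under the normalized restriction of $\nu_J$ to $\{y_j>0\}$. By \eqref{eq:hom}, in the coordinates $(y_j,[\by_J])$, the measure $\nu_J$ is proportional to $\ee^{-y_j}\diff y_j\otimes\rho_J^j$. The laws $\rho_J^j$, $j\in J$, are therefore equivalent, that is, they have the same null sets. Let $\rho_J$ be one of them and let $\rho_{J,b}$ be the law of $[\by_b]$ under $\rho_J$. We claim that
\begin{equation}
\label{eq:product}
\rho_J\text{ is equivalent to }\bigotimes_b\rho_{J,b}.
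\end{equation}

Let $v\in J$ and split $J\setminus\{v\}$ into parts $A$ and $B$ without edges between them. Apply (M2) with $S=D\setminus(A\cup B)$ and $T=\{v\}$, and restrict to the product event that all coordinates in $A$ and in $B$ are finite. We find that $\by_A$ and $\by_B$ are conditionally independent given $y_v$ under $\nu_J$. As $[\by_J]$ is independent of $y_v$, the classes $[\by_{A\cup\{v\}}]$ and $[\by_{B\cup\{v\}}]$ are independent under $\rho_J^v$.

Now order the blocks so that each $b_i$ with $i\ge2$ meets $V_{i-1}=b_1\cup\cdots\cup b_{i-1}$ in a single node $v$. This node separates the rest of $b_i$ from the rest of $V_{i-1}$ in $G[J]$. Hence $[\by_{V_{i-1}}]$ and $[\by_{b_i}]$ are independent under $\rho_J^v$. Under $\rho_J$, their joint law is thus equivalent to the product of their laws. Induction on $i$ gives \eqref{eq:product}.

\medskip\noindent
\emph{Step 2: the labels.}
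For a block $b$ of some member of $\cR$, put $\sigma_b=\sum_{J\in\cR}\rho_{J,b}$, where $\rho_{J,b}=0$ if $b$ is not a block of $J$. Fix versions of the densities $\diff\rho_{J,b}/\diff\sigma_b$. The labels are the non-empty subsets $l\subseteq\cR$. Let $\Omega_{b,l}$ be the set of points at which the density is positive exactly for the sets $J\in l$. On $\Omega_{b,l}$, the measure $\rho_{J,b}$ is equivalent to $\sigma_b$ if $J\in l$, and it vanishes otherwise.

For a labelled set $X$ with underlying set $J$ and labels $l_b$, define
\[
\Omega_X=\{\by\in\mathbb{A}_J:[\by_b]\in\Omega_{b,l_b}\text{ for all blocks $b$ of $J$}\},
\]
and let $\cX$ consist of those $X$ for which $\nu(\Omega_X)>0$. The underlying sets of $\cX$ are exactly the members of $\cR$. Let $X\in\cX$, let $H$ be the hull of a set $T$ in $X$, and let $s\in T$. By \eqref{eq:product}, the image under $\by\mapsto\by_H$ of the restriction of $\nu$ to $\Omega_X$ is equivalent to
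\begin{equation}
\label{eq:class}
\diff y_s\otimes\bigotimes_{b\text{ block of }H}\sigma_b(\,\cdot\cap\Omega_{b,l_b}).
\end{equation}
This measure is non-zero and depends on $X$ only through the labelled hull.

\medskip\noindent
\emph{Step 3: closure.}
Let $X_1,X_2\in\cX$ match on $(A,S,B)$, with $T$ and $H$ as in Section~\ref{sec:general}. Let $E_i$ be the event that $\supp(\by)$ and $X_i$ have the same nodes in $A\cup T$ and that $[\by_b]\in\Omega_{b,l_b}$ for all labelled blocks that belong to the branches of $X_i$ in $A$. These blocks lie in $A\cup T$, since a branch in $A$ has no neighbor in $B$. Define $F_i$ in the same way for $B$. Let $W\subseteq\reals^H$ be given by the label constraints on the blocks of $H$.

In the notation of Lemma~\ref{lem:singular}, the restrictions of $M_{11}$ and $M_{22}$ to $W$ are both equivalent to \eqref{eq:class}. They are not mutually singular, and so $M_{12}(W)>0$. But $M_{12}(W)=\nu(\Omega_{X'})$, where $X'$ is the labelled set made of $H$, the branches of $X_1$ in $A$ and those of $X_2$ in $B$. Hence $X'\in\cX$. By symmetry, $\cX$ is a closed labelling. It uses fewer than $2^{|\cR|}$ labels.

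\medskip\noindent
\emph{From \textup{(d)} to \textup{(c)}, Step 1: encoding the labels.}
Let $\cX$ be a closed labelling. For all labelled blocks $(b,l)$ occurring in $\cX$ and all $j\in b$, choose reals $\gamma(b,l,j)$ that are jointly linearly independent over $\mathbb{Q}$. Let $X\in\cX$ have underlying set $J$. By (B1), there is a vector $\by^X\in\reals^J$ such that $y^X_i-y^X_j=\gamma(b,l_b,i)-\gamma(b,l_b,j)$ whenever $i$ and $j$ lie in a block $b$. In the notation of (B2),
\[
y_t^X-y_s^X=\sum_{i=1}^n\bigl\{\gamma(b_i,l_{b_i},v_i)-\gamma(b_i,l_{b_i},v_{i-1})\bigr\}.
\]
By linear independence, this number determines the labelled blocks spanned by $\{s,t\}$. As $\cX$ is finite, there is a $\delta>0$ with the following property. If $T$ is contained in both $X_1$ and $X_2$ but does not span the same labelled blocks in them, then
\begin{equation}
\label{eq:gap}
\bigl|(y_t^{X_1}-y_s^{X_1})-(y_t^{X_2}-y_s^{X_2})\bigr|>\delta\qquad\text{for some }s,t\in T.
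\end{equation}

\medskip\noindent
\emph{Step 2: the densities.}
Let $\psi\ge0$ be even and infinitely differentiable, with $\psi(0)>0$ and $\psi(x)=0$ for $|x|\ge\delta/(2d)$. For connected $J$, put $\bom(J)=\bone_J-\sum_b(1-1/|b|)\bone_b$, where the sum runs over the blocks of $J$. By (B1), the entries of $\bom(J)$ add up to one. Define
\begin{equation}
\label{eq:lambdaX}
\lambda_X(\by)=\exp\Bigl\{-\sum_{j\in J}\omega_j(J)y_j\Bigr\}\prod_{\text{edges }\{i,j\}\subseteq J}\psi\bigl((y_i-y_j)-(y_i^X-y_j^X)\bigr),\qquad\by\in\reals^J.
\end{equation}
Let $\lambda_J$ be the sum of $\lambda_X$ over all $X\in\cX$ with underlying set $J$. Since $J$ is connected,
\begin{equation}
\label{eq:close}
\lambda_X(\by)>0\quad\Longrightarrow\quad\bigl|(y_t-y_s)-(y_t^X-y_s^X)\bigr|<\delta/2\quad\text{for all }s,t\in J.
\end{equation}
Moreover, $\lambda_X(\by+t\bone)=\ee^{-t}\lambda_X(\by)$ for real $t$. The smooth densities $\lambda_J$ therefore define an exponent measure with extreme directions $\cR$, all of which are connected.

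\medskip\noindent
\emph{Step 3: the Markov property.}
Fix a separation $(A,S,B)$ and a non-empty $T\subseteq S$. Matching is an equivalence relation on the members of $\cX$ that meet $S$ in $T$. By \eqref{eq:gap} and \eqref{eq:close}, different equivalence classes contribute to the density on disjoint open sets of values of $\by_T$. It thus suffices to verify \eqref{eq:fact} for the contribution of one class.

The members of a class share a labelled hull $H$. Each is determined by the collection $\xi$ of its labelled branches in $A$ and the collection $\eta$ of those in $B$. Since $\cX$ is closed, the pairs $(\xi,\eta)$ in the class form a product set. From the description of the blocks in Section~\ref{sec:general}, we get
\[
\bom(J)=\bom(H)+\sum_{\text{branches }P}\bigl\{\bom(P\cup\{z(P)\})-\be_{z(P)}\bigr\}.
\]
The summand of a branch in $A$ vanishes outside $A\cup T$, and that of a branch in $B$ vanishes outside $T\cup B$. Every edge in $J$ lies in $H$ or in one of the sets $P\cup\{z(P)\}$, and its factor in \eqref{eq:lambdaX} is determined by its labelled block. The factors belonging to $H$ are the same throughout the class, and none of them involves both $A$ and $B$. Consequently,
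\begin{equation}
\label{eq:split}
\lambda_X(\by)=f_\xi(\by_{J\cap(A\cup T)})\,g_\eta(\by_{J\cap(T\cup B)}).
\end{equation}
Summing over all $\xi$ and $\eta$ that give $J\cap A=A'$ and $J\cap B=B'$ yields \eqref{eq:fact}.

\medskip\noindent
\emph{From \textup{(d)} to \textup{(b)}.}
In \eqref{eq:lambdaX}, replace $\psi$ by the indicator of $\{0\}$, and put
\[
\nu=\sum_{X\in\cX}\int_\reals\lambda_X(\by^X+t\bone)\,\ind\{\by^X+t\bone\in\cdot\,\}\,\diff t.
\]
This is a max-linear exponent measure with extreme directions $\cR$. Fix a separation and $T$ as above. The line of each $X$ that meets $S$ in $T$ can be parametrized by $y_s$, for a fixed $s\in T$, with unit Jacobian. By \eqref{eq:gap}, the lines that pass through a given value of $\by_T$ are those of a single class, and each of them does so in one point. The $A$-part of that point is determined by $\by_T$ and $\xi$, and its $B$-part by $\by_T$ and $\eta$. Its conditional probability is proportional to \eqref{eq:split}. As $(\xi,\eta)$ ranges over a product set, (M2) follows.
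\end{proof}

\section{Proofs of Section~\ref{sec:network}}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
If $J$ is the disjoint union of two non-empty sets $J_1$ and $J_2$ without edges between them, then $h(J)=h(J_1)+h(J_2)\ge2$. This gives (R1).

A complete set $C$ cannot meet both sides of a separation. For every exchange, we thus have
\begin{equation}
\label{eq:clique}
\ind\{C\subseteq J\}+\ind\{C\subseteq K\}=\ind\{C\subseteq J'\}+\ind\{C\subseteq K'\}.
\end{equation}
If $J,K\in\cR$, it follows that $h(J')+h(K')=2$. Both sets are non-empty, so that both values equal one. This gives (R2).

The functions \eqref{eq:wh} are additive by \eqref{eq:clique} and add up to $h$. The function $w_j$ vanishes if $j\notin J$, and it is local at $j$ because every complete set containing $j$ lies in $\cl(j)$. This gives (R3).
\end{proof}

For decomposable graphs, the next lemma follows from the classical formula for the number of components as an alternating sum over complete sets; see, for instance, \citep{Dohmen}.

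\begin{lemma}
\label{lem:components}
The number $\kappa(J)$ of components of $N[J]$ can be written as $\sum_{C\subseteq J}h_C$, where $h_C=0$ unless $C$ is non-empty and complete in $N^*$.
\end{lemma}

\begin{proof}
By M\"obius inversion, $h_C=\sum_{L\subseteq C}(-1)^{|C\setminus L|}\kappa(L)$, with $\kappa(\emptyset)=0$. Let $u,v\in C$ be distinct and non-adjacent in $N^*$. It suffices to show that
\[
\Delta=\kappa(L\cup\{u,v\})-\kappa(L\cup\{u\})-\kappa(L\cup\{v\})+\kappa(L)
\]
vanishes for all $L\subseteq D\setminus\{u,v\}$. Suppose that $v$ is adjacent to $p$ components of $N[L]$, of which $s$ are also adjacent to $u$. Adding $u$ merges these $s$ components, so that $v$ is adjacent to $p-\max(s-1,0)$ components of $N[L\cup\{u\}]$. Adding a node that is adjacent to $n$ components changes $\kappa$ by $1-n$. Hence $\Delta=\max(s-1,0)$.

If $s\ge2$, take two such components and, for each, a shortest path from $u$ to $v$ with its interior in that component. The two paths form a hole of $N$ through $u$ and $v$, contrary to the choice of these nodes.
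\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Clearly (a) implies (b).

Assume (b). The edges of $N$ are extreme directions, so they are edges of $G$ by (R1). Suppose that two nodes $u$ and $v$ on a hole $O$ of $N$ are not adjacent in $G$, and hence not in $N$. The sets $O\setminus\{u\}$ and $O\setminus\{v\}$ are induced paths of $N$, and they agree on the separation $(\{u\},D\setminus\{u,v\},\{v\})$ of $G$. By (R2), the set $O\setminus\{u,v\}$ is an extreme direction. It is not connected in $N$, a contradiction. This proves (c).

Assume (c). By Lemma~\ref{lem:components}, Proposition~\ref{prop:energy} applies to $G$ with $h=\kappa$. The sets with $\kappa(J)=1$ are the connected sets of $N$. Theorem~\ref{thm:positive} gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chordal}]
We have $G^*=G$ if and only if $G$ is decomposable. Theorem~\ref{thm:network} with $N=G$ shows that (a) implies (b), which in turn implies (c).

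Assume (c). We show by induction on $n\ge2$ that every induced path $v_1,\ldots,v_n$ is an extreme direction. For $n\ge3$, the extreme directions $\{v_1,\ldots,v_{n-1}\}$ and $\{v_{n-1},v_n\}$ agree on the separation with $A=\{v_1,\ldots,v_{n-2}\}$ and $B=\{v_n\}$. By (R2), their union is an extreme direction. Thus statement (b) of Theorem~\ref{thm:network} holds with $N=G$. Hence $G^*=G$, which is (a).

Finally, let $G$ be decomposable and let $\cR$ satisfy (R1) and (R2). Define $\bw$ by \eqref{eq:wh}, with the coefficients of Lemma~\ref{lem:components} for $N=G$. As in the proof of Proposition~\ref{prop:energy}, each $w_j$ is additive, local at $j$, and zero on the sets not containing $j$. Their sum is $\kappa$, which equals one on $\cR$. Hence (R3) holds.
\end{proof}

\end{document}
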